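# Sharp Sobolev inequalities under a lower Ricci bound: a volume criterion and the Hebey–Vaugon problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** On a complete manifold with Ricci curvature bounded below, we bound the isoperimetric deficit *linearly* by the volume deficit of balls of comparable size. This gives necessary and sufficient conditions for the Sobolev inequality with the Euclidean best constant. In particular, the Hebey–Vaugon inequality, and Aubin's conjecture for all $p$, hold under bounded Ricci curvature and positive injectivity radius. Under lower bounds on the Ricci curvature and the injectivity radius alone, we find the optimal form of the inequality for every $p$. We also improve the Anderson–Cheeger harmonic coordinates from Hölder to Lipschitz.

## 1. Introduction

Let $(M,g)$ be a smooth, complete, connected Riemannian manifold of dimension $n\ge2$ without boundary. Let $1\le p<n$ and $q=np/(n-p)$, and let $K=K(n,p)$ be the best constant in the Sobolev inequality on $\mathbb R^n$ [Au, Ta]. For $0<\alpha\le p$, we say that $(I_p^\alpha)$ holds if, for some $B$,
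$$\|f\|_q^\alpha\le K^\alpha\|\nabla f\|_p^\alpha+B\|f\|_p^\alpha\qquad\text{for all }f\in W^{1,p}(M).$$
The inequality gets stronger as $\alpha$ increases.

### Previous results

Suppose first that $\operatorname{inj}(M)>0$.

* If the curvature tensor and its covariant derivative are bounded, Hebey and Vaugon [HV] proved $(I_2^2)$. They suggested that bounds on the Ricci curvature should suffice.
* Under the same hypotheses, Aubin and Li [AL] proved $(I_p^{\min(p,2)})$ for $p>1$, which settles Aubin's conjecture. Druet [Dr] treated closed manifolds independently.
* If $\mathrm{Ric}$ is bounded, Morpurgo, Nardulli and Qin [MNQ] proved $(I_p^1)$ and asked about $1<\alpha\le2$.
* If $\mathrm{Ric}$ is only bounded below, Hebey [H1] obtained the inequality with $K+\varepsilon$ in place of $K$. He also showed that $(I_2^2)$ can fail for $n\ge4$ [H2]. Morpurgo and Qin [MQ] proved $(I_p^\alpha)$ for $\alpha<1$ and asked about $\alpha=1$.

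Without the sharp constant there is a complete answer. If $\mathrm{Ric}$ is bounded below, the Sobolev embedding holds if and only if the volumes of unit balls are bounded below [Va, H2]. We prove a sharp counterpart of this criterion and answer the three questions above.

### Results

Write $V$ for volume and $P$ for perimeter. All sets whose perimeter we take are bounded and of finite perimeter. Let $\omega$ be the volume of the Euclidean unit ball, and put
$$I(v)=n\omega^{1/n}v^{(n-1)/n},\qquad \vartheta(r)=\sup_{x\in M}\Big(1-\frac{V(B(x,r))}{\omega r^n}\Big)_+ .$$

**Theorem A.** *There are $C,\Lambda$, depending only on $n$, with the following property. If $\mathrm{Ric}\ge-\kappa$ with $\kappa\ge0$, then every set $E\subset M$ with $V(E)=\omega r^n$ satisfies*
$$P(E)\ge\big(1-C\vartheta(\Lambda r)-C\kappa r^2\big)\,n\omega r^{n-1}.$$

The linear dependence on $\vartheta$ is optimal. Indeed, integrating $\frac d{dt}V(B(x,t))=P(B(x,t))$ shows that
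$$P(E)\ge(1-\varepsilon)I(V(E))\ \text{ whenever }V(E)\le\omega r^n\quad\Longrightarrow\quad\vartheta(r)\le n\varepsilon. \tag{1}$$
The earlier estimates of Cavalletti–Mondino [CM] and Impera–Rimoldi–Veronelli [IRV] use $\vartheta(R)$ with $R\gg r$ and lose an additional term $r/R$.

For $s>0$, consider the following two conditions, each for some constant $A$. Both are restrictions only for small $r$.

* $(V_s)$: $\ \vartheta(r)\le Ar^s$ for all $r>0$.
* $(P_s)$: $\ P(E)\ge(1-Ar^s)\,n\omega r^{n-1}$ whenever $V(E)=\omega r^n$.

By Theorem A and (1), *they are equivalent for $0<s\le2$ when $\mathrm{Ric}$ is bounded below*. Condition $(P_2)$ was previously known under bounded sectional curvature and positive injectivity radius [NO].

**Theorem B.** *Suppose that $\mathrm{Ric}$ is bounded below. Let $0<\alpha\le p$ and define $s$ by*
$$\frac1s=\frac1\alpha+\frac{(p^2-n)_+}{p(n-p)}. \tag{2}$$

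1. *If $\alpha\le2$, then $(V_\alpha)$ implies $(I_p^\alpha)$.*
2. *Suppose that $s\le2$, and that either $p^2<n$, or $p^2>n$ and $\alpha<p$. Then $(I_p^\alpha)$ holds if and only if $(V_s)$ holds.*
3. *For $n\ge4$ the following are equivalent: (a) $(I_2^2)$; (b) $(V_2)$; (c) $\mathrm{Ric}$ is bounded and $\vartheta(r)\to0$ as $r\to0$.*

No assumption on the injectivity radius is made here. Part 2 characterizes $(I_p^1)$ for every $p\ne\sqrt n$. Apart from part 3, we do not claim an equivalence in the borderline cases $p^2=n$ and $\alpha=p>\sqrt n$.

**Theorem C.** *Suppose that $\mathrm{Ric}\ge-\kappa$ and $\operatorname{inj}(M)\ge\iota>0$.*

1. *If also $\mathrm{Ric}\le\kappa$, then $(I_p^{\min(p,2)})$ holds for all $1\le p<n$. In particular $(I_2^2)$ holds for $n\ge3$.*
2. *Without any upper curvature bound, $(I_p^{\alpha_*})$ holds, where*
$$\alpha_*=\begin{cases}1,&1\le p\le\sqrt n,\\[2pt] \dfrac{p(n-p)}{p(n-p)+n-p^2},&\sqrt n\le p\le\frac{n+1}2,\\[6pt] p,&\frac{n+1}2\le p<n.\end{cases}$$
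*In particular $(I_p^1)$ always holds, and $(I_2^2)$ holds when $n=3$.*
3. *In each dimension there is a manifold with $\mathrm{Ric}$ bounded below and positive injectivity radius on which $(I_p^\alpha)$ fails whenever $\alpha_*<\alpha\le p$.*

*In parts 1 and 2, $B$ depends only on $n,p,\kappa,\iota$.*

Part 2 uses the following endpoint version of the $C^{0,\beta}$ ($\beta<1$) theorem of Anderson and Cheeger [AC].

**Theorem D.** *Suppose that $\mathrm{Ric}\ge-\kappa$ and $\operatorname{inj}(M)\ge\iota>0$. There are $a,C>0$, depending only on $n,\kappa,\iota$, such that for every $x\in M$*
$$\int_{B(x,a)}|\mathrm{Ric}|\;d(x,\cdot)^{1-n}\,dV\le C. \tag{3}$$
*Moreover, $B(x,a)$ carries harmonic coordinates with*
$$g_{ij}(x)=\delta_{ij},\qquad\tfrac12\mathrm{Id}\le(g_{ij})\le2\,\mathrm{Id},\qquad|\partial g_{ij}|\le C. \tag{4}$$

**The idea of Theorem A.** A volume deficit $\delta$ only makes the metric $\sqrt\delta$-close to the flat one, in an integral sense. However, in suitable harmonic coordinates the part of size $\sqrt\delta$ solves the linearized Einstein equation up to $O(\delta)$. It therefore does not change the isoperimetric ratio of balls to first order. For other sets, its effect is absorbed by the quantitative isoperimetric inequality.

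## 2. Isoperimetry in a harmonic chart

In Sections 2 and 3, constants depend only on $n$. Write $D_t$ for the Euclidean ball of radius $t$ about $0$, and put
$$\operatorname{def}E=P(E)-I(V(E)),\qquad \eta=\frac{4^{-n-1}}{3n}.$$

If $\mathrm{Ric}\ge-L^{-2}$ and the points $x_i$ are $L$-separated, then by Bishop–Gromov the balls $B(x_i,2L)$ overlap at most $N_0=N_0(n)$ times. Fix $L=2N_0/\eta\ge10$. Our standing hypothesis is:

**(S)** $\ \mathrm{Ric}\ge-L^{-2}$, and $P(F)\ge(1-\eta)I(V(F))$ for every $F$ contained in a ball of radius $10^4L$.

**Lemma 1.** *Assume (S). If $V(E)=\omega$ and $P(E)\le(1+\eta)n\omega$, then there are $o\in M$ and $E'\subset B(o,3L)$ with*
$$V(E\setminus B(o,2L))\le4^{-n-1}\omega,\qquad \omega/2\le V(E')\le\omega,\qquad\operatorname{def}E'\le\operatorname{def}E.$$

*Proof.* For any $F$ and $x$, and almost every $t$,
$$P(F\cap B(x,t))+P(F\setminus B(x,t))\le P(F)+2\tfrac d{dt}V(F\cap B(x,t)). \tag{5}$$

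Let $0<V(F)\le\omega$. As in [BM], take a maximal $L$-separated set $\{x_i\}$ and successively cut from $F$ its parts $F_i$ in balls $B(x_i,t_i)$, with $L<t_i<2L$. Choosing $t_i$ by the mean value theorem in (5) gives a finite partition with
$$\sum P(F_i)\le P(F)+2N_0V(F)/L\le P(F)+\eta I(V(F)).$$
Let $\theta=\max_iV(F_i)/V(F)$. Then $\sum I(V(F_i))\ge\theta^{-1/n}I(V(F))$, so (S) gives
$$P(F)\ge\big((1-\eta)\theta^{-1/n}-\eta\big)I(V(F))\ge\tfrac12I(V(F)). \tag{6}$$
For $F=E$ we obtain $\theta\ge1-3n\eta$. This provides the point $o$.

Let $m(t)=V(E\setminus B(o,t))$. There is $t\in(2L,3L)$ at which (5) holds and $|m'(t)|\le\frac18I(m(t))$. Otherwise $m^{1/n}$ would decrease by at least $L\omega^{1/n}/8>\omega^{1/n}$ on this interval.

Put $E'=E\cap B(o,t)$ and $m=m(t)$. By (5) and (6), $P(E)\ge P(E')+\frac14I(m)$. Since $m\le4^{-n}\omega$, we also have $I(\omega)-I(\omega-m)\le nm\le\frac14I(m)$. ∎

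Under (S), balls of radius $t\le10^4L$ have volume comparable to $t^n$. We use two standard facts on $\Omega=B(x,t)$, for $2\le t\le10^3L$.

**(E1)** If $\Delta b=c$ is constant on $\Omega$, then $|b|+|\nabla b|\le C(\|b\|_{L^1(\Omega)}+|c|)$ on $B(x,t-1)$. If $b\ge0$ and $\Delta b\ge-|c|$, the same bound holds for $b$. This follows from Moser iteration and Bochner's formula.

**(E2)** For a finite signed measure $\nu$ on $\Omega$, there is $z$ with $\Delta z=\nu$ and $\|z\|_{W^{1,1}(\Omega)}\le C|\nu|(\Omega)$.

For (E2), take the Dirichlet potential of $\nu$ on a slightly larger smooth domain. The estimate is dual to the bound $\|\psi\|_\infty\le C(\|f\|_\infty+\|X\|_\infty)$ for the Dirichlet problem $\Delta\psi=f+\operatorname{div}X$; see [LSW]. That bound needs only the volume bound and the Sobolev inequality supplied by (S).

For a map $u=(u_1,\dots,u_n)$, write $G=(\langle\nabla u_i,\nabla u_j\rangle)$, regarded as a matrix of functions. If $u$ is harmonic, then
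$$\Delta G_{ij}=2\langle\nabla^2u_i,\nabla^2u_j\rangle+2\,\mathrm{Ric}(\nabla u_i,\nabla u_j). \tag{7}$$

**Definition.** A *$\delta$-chart at $o$* is a harmonic map $u:B(o,10L)\to\mathbb R^n$ which is a diffeomorphism onto its image and satisfies $u(o)=0$, $\big||u|-d(o,\cdot)\big|\le1$, $G\le4\,\mathrm{Id}$, and
$$\int_{B(o,10L)}\big(|G-\mathrm{Id}|^2+|\nabla G|^2+|\Delta G|\big)\,dV\le\delta.$$
No uniform lower bound on $G$ is required.

**Proposition 2.** *Assume (S), and suppose there is a $\delta$-chart at $o$. If $E\subset B(o,3L)$ and $\omega/2\le V(E)\le\omega$, then $\operatorname{def}E\ge-C\delta$.*

*Proof.* We may assume that $\delta$ is small and that $P(E)\le n\omega$. Use $y=u$ as coordinates. Their range contains $\overline{D_{9L}}$, because $u$ is open and $|u|\ge d(o,\cdot)-1$.

In these coordinates $G=(g^{ij})$ and $dy=J\,dV$, where $J=\sqrt{\det G}\le2^n$. Below, $\partial$, $\operatorname{div}$ and $\Delta_0$ are Euclidean. Put $H=G-\mathrm{Id}$.

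*Step 1: the harmonic part of the metric.* Entry by entry,
$$\Delta_0H=J^{-1}\Delta H+\operatorname{div}X,\qquad X=(\mathrm{Id}-J^{-1}G)\,\partial H.$$
Let $\lambda_i\in(0,4]$ be the eigenvalues of $G$. The eigenvalues of $(J\,\mathrm{Id}-G)G^{-1/2}$ are $\prod_{j\ne i}\lambda_j^{1/2}-\lambda_i^{1/2}=O(|H|)$. Hence
$$\int|X|\,dy\le C\int|H||\nabla H|\,dV\le C\delta,\qquad\int|J^{-1}\Delta H|\,dy\le\delta.$$
Taking Newtonian potentials on $D_{9L}$, we obtain symmetric matrices $k,e$ with
$$H=k+e,\qquad\Delta_0k=0,\qquad\int_{D_{9L}}|e|\,dy\le C\delta.$$
Since $\int|H|\,dy\le C\sqrt\delta$, it follows that
$$\|k\|_{C^2(D_{8L})}\le C\sqrt\delta. \tag{8}$$

In particular, $e$ is smooth and bounded on $D_{8L}$. Where $|H|\le\frac12$ we have $dV\le C\,dy$, and the remaining set has Riemannian volume at most $4\delta$. So $\int_{D_{8L}}|e|\,dV\le C\delta$.

The coordinates are harmonic, so $\Delta e=\Delta G-\sum_{a,b} H_{ab}\,\partial_a\partial_bk$. Thus $\int_{D_{8L}}|\Delta e|\,dV\le C\delta$ as well. On $B(o,7L)$, apply (E2) to $\Delta e$ and (E1) to the harmonic remainder. This gives
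$$\int_{B(o,4L)}(|e|+|\nabla e|)\,dV\le C\delta. \tag{9}$$

Put $\bar k=k-\frac12(\operatorname{tr}k)\mathrm{Id}$. On $D_{8L}$ we have
$$|G-J(\mathrm{Id}+\bar k)|\le C(\delta+|e|).$$
This is Taylor's formula where $|e|\le\frac14$, and it is trivial elsewhere. Hence $J^{-1}G-\mathrm{Id}-\bar k$ has $L^1(dy)$ norm at most $C\delta$.

Harmonicity of the coordinates says that $\operatorname{div}(J^{-1}G)=0$. Convolving with a fixed radial mollifier, which leaves the harmonic matrix $\bar k$ unchanged, we get
$$|\operatorname{div}\bar k|\le C\delta\quad\text{on }D_{7L}. \tag{10}$$

*Step 2: removing $e$.* Let $\mathcal H$ and $\mathcal H_0$ be Riemannian and Euclidean area. On a hypersurface with Euclidean unit normal $\nu$,
$$d\mathcal H=J^{-1}(G\nu\cdot\nu)^{1/2}\,d\mathcal H_0.$$
Put $W=\frac12(k-(\operatorname{tr}k)\mathrm{Id})$. By Taylor's formula and (8), we can fix $\tau=\tau(n)\in(0,\frac14)$ so that
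$$(1+|e|/\tau)\,J^{-1}(G\nu\cdot\nu)^{1/2}\ge1+W\nu\cdot\nu-C\delta\qquad\text{where }|e|\le\tau. \tag{11}$$

For $0<t<\tau$, let $E_t=E\cap\{|e|<t\}$ and $\mathcal P_t=\int_{\partial^*E_t}(1+|e|/\tau)\,d\mathcal H$. Fubini's theorem and the coarea formula give
$$\frac1\tau\int_0^\tau\mathcal P_t\,dt\le\int_{\partial^*E}\Big(1+\frac{|e|}\tau\Big)\Big(1-\frac{|e|}\tau\Big)_+d\mathcal H+\frac2\tau\int_{B(o,4L)}|\nabla e|\,dV.$$
The first term on the right is at most $P(E)$. Also, $\int_0^\tau V(E\setminus E_t)\,dt\le\int_E|e|\,dV$. By (9), we can therefore fix $t$ with
$$\mathcal P_t+8n\,V(E\setminus E_t)\le P(E)+C\delta\le2n\omega.$$
Then $V(E_t)\ge\omega/4$. Since $I'\le8n$ on $[\omega/4,\omega]$,
$$\operatorname{def}E\ge\mathcal P_t-I(V(E_t))-C\delta.$$

Let $F=u(E_t)\subset D_{3L+1}$, and write its Lebesgue measure as $|F|=\omega\rho^n$. By (11), its Euclidean perimeter $P_0(F)$ is bounded. By (8) and (9),
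$$V(E_t)=|F|-\tfrac12\int_F\operatorname{tr}k\,dy+O(\delta).$$
In particular $\frac14\le\rho\le2$. Put $\mathcal D=P_0(F)-I(|F|)\ge0$. Using (11) and $I'(|F|)=(n-1)/\rho$, we obtain
$$\operatorname{def}E\ge\mathcal D+\mathcal L(F)-C\delta,\qquad\mathcal L(F):=\int_{\partial^*F}W\nu\cdot\nu\,d\mathcal H_0+\frac{n-1}{2\rho}\int_F\operatorname{tr}k\,dy. \tag{12}$$

*Step 3: comparison with a ball.* Since $|\mathcal L(F)|\le C\sqrt\delta$, we may assume $\mathcal D\le\delta^{1/4}$. The strong quantitative isoperimetric inequality of Fusco and Julin [FJ] gives a ball $\mathbb B=z+D_\rho$ such that
$$|F\triangle\mathbb B|^2+\int_{\partial^*F}|\nu-N|^2\,d\mathcal H_0\le C\mathcal D,\qquad N=\frac{y-z}{|y-z|}.$$
This ball meets $F$, so it lies in $D_{4L}$. By the divergence theorem,
$$\frac12\int_{\partial^*F}|\nu-N|^2\,d\mathcal H_0=\mathcal D+(n-1)\int_{F\triangle\mathbb B}\Big|\frac1{|y-z|}-\frac1\rho\Big|\,dy.$$
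Therefore $\int_{F\triangle\mathbb B}|y-z|^{-1}dy\le C\sqrt{\mathcal D}$. Since $|\operatorname{div}(WN)|\le C\sqrt\delta\,|y-z|^{-1}$,
$$\int_{\partial^*F}W\nu\cdot\nu=\int_F\operatorname{div}(WN)+O(\sqrt{\delta\mathcal D})=\int_{\partial\mathbb B}WN\cdot N+O(\sqrt{\delta\mathcal D}).$$
It follows that $\mathcal L(F)=\mathcal L(\mathbb B)+O(\sqrt{\delta\mathcal D})$.

It remains to compute $\mathcal L(\mathbb B)$. Put $\beta=\omega\rho^{n-1}\operatorname{tr}k(z)$. The mean value property gives $\int_{\partial\mathbb B}\operatorname{tr}k=n\beta$ and $\int_{\mathbb B}\operatorname{tr}k=\rho\beta$. By (10),
$$\int_{\partial\mathbb B}\bar kN\cdot N=\frac1\rho\int_{\mathbb B}\big(\operatorname{tr}\bar k+(y-z)\cdot\operatorname{div}\bar k\big)=\Big(1-\frac n2\Big)\beta+O(\delta).$$
Since $2W=\bar k-\frac12(\operatorname{tr}k)\mathrm{Id}$, the terms of size $\sqrt\delta$ cancel:
$$2\mathcal L(\mathbb B)=\Big(1-\frac n2-\frac n2+n-1\Big)\beta+O(\delta)=O(\delta).$$
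Now (12) gives $\operatorname{def}E\ge\mathcal D-C\sqrt{\delta\mathcal D}-C\delta\ge-C\delta$. ∎

## 3. Charts from volume, and the proof of Theorem A

We quote three results.

**(Q1)** [CM, Theorem 1.1] Given $\eta'>0$, there is $\varepsilon=\varepsilon(n,\eta')>0$ such that the following holds. If $\mathrm{Ric}\ge-\varepsilon$ and $V(B(x,1))\ge(1-\varepsilon)\omega$, then $P(F)\ge(1-\eta')I(V(F))$ for all $F\subset B(x,\varepsilon)$.

**(Q2)** [Co, Theorem 0.8] If $\mathrm{Ric}\ge-\varepsilon$ and $V(B(x,1))\ge(1-\varepsilon)\omega$, then the Gromov–Hausdorff distance from $B(x,1)$ to $D_1$ tends to $0$ uniformly as $\varepsilon\to0$.

**(Q3)** [CJN, Theorem 7.10 and its proof; see also CMT, Theorem 5.19] There is $\varepsilon=\varepsilon(n)>0$ such that the following holds. Suppose $\mathrm{Ric}\ge-\varepsilon$ and $d_{GH}(B(o,4),D_4)\le\varepsilon$. Let $u:B(o,3)\to\mathbb R^n$ be harmonic, with $G\le(1+\varepsilon)\mathrm{Id}$ and $\int(|G-\mathrm{Id}|+|\nabla^2u|^2)\,dV\le\varepsilon$. Then $u$ is a diffeomorphism from $B(o,1)$ onto its image.

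The next proposition is a volume analogue of the sharp cone-splitting estimate in [CJN]. It uses the smoothing of squared distances from [CC].

**Proposition 3.** *Assume (S). Suppose that $\mathrm{Ric}\ge-\delta$ and that $|V(B(x,t))-\omega t^n|\le\delta\omega t^n$ for all $x$ and all $t\le10^4L$. If $\delta$ is small enough, there is a $C\delta$-chart at every point $o$.*

*Proof.* Let $R=10^3L$. We write $\Psi$ for quantities that tend to $0$ uniformly with $\delta$. For $y\in B(o,2)$, put $d_y=d(y,\cdot)$ and $f_y=d_y^2/2$.

By Laplacian comparison, $\nu=(n+C\delta)\,dV-\Delta f_y$ is a nonnegative measure on $B(y,3R)$. Test it against $\psi=\frac12(4R^2-d_y^2)_+$:
$$\int\psi\,d\nu=\int_{B(y,2R)}\Big(\frac n2(4R^2-d_y^2)-d_y^2\Big)dV+O(\delta)=O(\delta).$$
The last equality follows from the volume hypothesis, because the corresponding Euclidean integral vanishes. Thus $\Delta f_y-n$ has total variation at most $C\delta$ on $B(o,R)$.

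By (E2), there is a smooth function $b_y$ with
$$\Delta b_y=n,\qquad\|b_y-f_y\|_{W^{1,1}(B(o,R))}\le C\delta. \tag{13}$$
By (E1), $|\nabla b_y|\le C$ on $B(o,R/2)$. Together with (13), this gives $|b_y-f_y|\le\Psi$ on $\Omega:=B(o,R/4)$.

Since $|\nabla f_y|^2=2f_y$ almost everywhere, the function $Q=|\nabla b_y|^2-2b_y$ has $L^1$ norm at most $C\delta$ on $B(o,R/2)$. Bochner's formula reads
$$\tfrac12\Delta Q=|\nabla^2b_y-g|^2+\mathrm{Ric}(\nabla b_y,\nabla b_y).$$
Integrate it against a cutoff function with bounded Laplacian [CC]. With $T=\mathrm{Ric}+\delta g\ge0$, we get
$$\int_\Omega\big(|\nabla^2b_y-g|^2+T(\nabla b_y,\nabla b_y)\big)\,dV\le C\delta.$$
So for $y,y'\in B(o,2)$, the harmonic function $v=b_y-b_{y'}$ satisfies
$$\sup_\Omega|\nabla v|\le C,\qquad\int_\Omega\big(|\nabla^2v|^2+T(\nabla v,\nabla v)\big)\,dV\le C\delta. \tag{14}$$

Let $m$ be the mean of $|\nabla v|^2$ on $\Omega$. The Poincaré inequality [Bu] gives $\int_\Omega(|\nabla v|^2-m)^2\le C\delta$. On $B(y,\epsilon)$ we have $|\nabla(f_y-f_{y'})|^2=d(y,y')^2+O(\epsilon)$. Averaging over this ball and using (13), we find $|m-d(y,y')^2|\le C\epsilon+C\epsilon^{-n}\sqrt\delta$ for all $\epsilon\in(0,1)$. Hence
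$$m=d(y,y')^2+\Psi. \tag{15}$$

By (Q2), there is a $\Psi$-Gromov–Hausdorff approximation $\Phi:B(o,R)\to D_R$ with $\Phi(o)=0$. Choose $y_i$ with $\Phi(y_i)$ within $\Psi$ of the $i$-th basis vector, and put $v_i=b_o-b_{y_i}$. Then $v_i-v_i(o)=\Phi_i+\Psi$ on $\Omega$.

Let $\bar G$ be the mean of $(\langle\nabla v_i,\nabla v_j\rangle)$ on $\Omega$. By (15) and polarization, $\bar G=\mathrm{Id}+\Psi$. Define
$$u=\bar G^{-1/2}\big(v_i-v_i(o)\big)_{i=1}^n.$$
Then $|u|=d(o,\cdot)+\Psi$, and the matrix $G$ of $u$ has mean $\mathrm{Id}$ on $\Omega$. Combine (14), the Poincaré inequality, (7), and Cauchy–Schwarz for $T$. The result is
$$\int_\Omega\big(|\nabla^2u|^2+|G-\mathrm{Id}|^2+|\nabla G|^2+|\Delta G|\big)\,dV\le C\delta.$$

For a unit vector $\xi$, (7) gives $\Delta(G\xi\cdot\xi-1)_+\ge-C\delta$. By (E1), $G\le(1+C\sqrt\delta)\mathrm{Id}$ on $B(o,R/8)$. Finally, (Q3) at scale $10L$ shows that $u$ is a diffeomorphism on $B(o,10L)$. ∎

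**Proof of Theorem A.** Rescale so that $r=1$, and let $\delta>\kappa+\vartheta(\Lambda)$. By (Q1), we can fix $\Lambda\ge10^4L$ and $\delta_0>0$ so that (S) holds whenever $\delta\le\delta_0$.

By Bishop–Gromov, the other hypotheses of Proposition 3 then hold with $C\delta$ in place of $\delta$. After decreasing $\delta_0$, every point has a $C\delta$-chart. If $P(E)\le n\omega$, Lemma 1 and Proposition 2 give $\operatorname{def}E\ge-C\delta$.

The same inequality is trivial if $P(E)>n\omega$, and also if $\delta>\delta_0$ once $C$ is large. Let $\delta$ decrease to $\kappa+\vartheta(\Lambda)$. ∎

## 4. Lipschitz harmonic coordinates

**Proof of Theorem D.** Constants now depend on $n,\kappa,\iota$. By [AC, Theorem 0.3], the $W^{1,4n}$ harmonic radius is bounded below. So, on a ball of uniform size, there are harmonic coordinates $y$ centred at $x$ in which $h=(g_{ij})-\mathrm{Id}$ satisfies
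$$h(0)=0,\qquad|h|\le\tfrac1{10},\qquad\|\partial h\|_{L^{4n}}+[h]_{C^{3/4}}\le C. \tag{16}$$
Put $T=\mathrm{Ric}+\kappa g\ge0$, $d=d(x,\cdot)$ and $N=y/|y|$.

*Step 1: the radial Ricci curvature.* Every unit-speed geodesic $\gamma:[-\iota/2,\iota/2]\to M$ is minimizing. The second variation formula gives $\int\phi^2\,\mathrm{Ric}(\gamma',\gamma')\le(n-1)\int(\phi')^2$ for $\phi=\cos(\pi t/\iota)$. Hence $\int_0^{\iota/4}T(\gamma',\gamma')\,dt\le C$. Polar coordinates and Bishop's inequality give
$$\int_{B(x,\iota/4)}T(\nabla d,\nabla d)\,d^{1-n}\,dV\le C. \tag{17}$$

*Step 2: the radial direction.* Consider a subarc of length $\ell$ of a short unit-speed geodesic $\gamma$ starting at $x$. On the subarc and on its straight chord, $g$ differs from a constant metric $g_0$ by $O(\ell^{3/4})$. So $|\gamma'|_{g_0}\le1+C\ell^{3/4}$ on the subarc. The mean of $\gamma'$ has $g_0$-length at least $1-C\ell^{3/4}$, because the chord has $g$-length at least $\ell$.

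The variance of $\gamma'$ on the subarc is therefore $O(\ell^{3/4})$. Campanato's criterion gives $[\gamma']_{C^{3/8}}\le C$. It follows that, as coordinate vectors,
$$|\nabla d-N|\le C|y|^{3/8}.$$
Let $\operatorname{tr}$ denote the Euclidean trace. Since $T\ge0$, we can fix a small $a_1>0$ such that
$$T(N,N)\le2\,T(\nabla d,\nabla d)+\frac{\operatorname{tr}T}{4n}\qquad\text{on }D_{2a_1}. \tag{18}$$

*Step 3: a Pohozaev identity.* The coordinate formula for the Ricci tensor has the form
$$\mathrm{Ric}=R^0+\sum_l\partial_lS^l+O(|\partial h|^2),\qquad|S^l|\le C|h||\partial h|.$$
Here $S^l$ is smooth, and $R^0$ is the linearized Ricci tensor:
$$2R^0_{ij}=\sum_l(\partial_l\partial_ih_{jl}+\partial_l\partial_jh_{il})-\Delta_0h_{ij}-\partial_i\partial_j\operatorname{tr}h.$$
It satisfies $\operatorname{div}\big(R^0-\frac12(\operatorname{tr}R^0)\mathrm{Id}\big)=0$.

Let $\zeta\ge0$ be a fixed cutoff, supported in $D_{2a_1}$ and equal to $1$ on $D_{a_1}$. Test the last identity against the vector field $\zeta|y|^{1-n}y$. The terms containing $\partial\zeta$ are bounded after an integration by parts, so
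$$\int\zeta|y|^{1-n}\Big(\tfrac12\operatorname{tr}R^0-(n-1)R^0(N,N)\Big)dy=O(1).$$
Replacing $R^0$ by $T$ changes the left side by at most
$$C+C\int_{D_{2a_1}}\big(|y|^{3/4-n}|\partial h|+|y|^{1-n}|\partial h|^2\big)\,dy.$$
This is bounded, by (16) and Hölder's inequality. There are no boundary terms at the origin, because $g$ is smooth.

Now (18) and (17) give $\int\zeta|y|^{1-n}\operatorname{tr}T\,dy\le C$. Since $T\ge0$, this proves (3).

*Step 4: the gradient bound.* By (7), $|\Delta G|\le C(|\partial h|^2+|\mathrm{Ric}|)$. The operator $\sqrt{\det g}\,\Delta$ is in divergence form with uniformly Hölder coefficients. So the gradient of its Green function on a small ball $D_{a_2}$ is at most $C|y-y'|^{1-n}$ [GW, Theorem 3.3]. For $n=2$, add a dummy variable.

Split $G$ into a Green potential and a bounded $g$-harmonic part. For $|y|\le a_2/2$ we get
$$|\partial G(y)|\le C+C\int_{D_{a_2}}|y-y'|^{1-n}\big(|\partial h|^2+|\mathrm{Ric}|\big)\,dy'\le C.$$
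Here we used (16), and (3) centred at $y$. This proves (4) after decreasing $a$. ∎

**Corollary 4.** *Suppose that $\mathrm{Ric}\ge-\kappa$ and that every ball $B(x,a)$ carries harmonic coordinates satisfying (4). There are $r_0,C>0$, depending only on $n$ and these bounds, with the following property. If $r\le r_0$, $V(E)=\omega r^n$ and $P(E)\le(1+\eta)n\omega r^{n-1}$, then some $o\in M$ satisfies*
$$V(E\setminus B(o,2Lr))\le4^{-n-1}V(E), \tag{19}$$
$$\frac{P(E)}{n\omega r^{n-1}}\ge1-Cr^2-Cr^{2-n}\int_{B(o,10Lr)}|\mathrm{Ric}|\,dV. \tag{20}$$
*In particular, $(P_2)$ holds if $\mathrm{Ric}$ is bounded, and $(P_1)$ holds if (3) holds.*

*Proof.* For small $r$, the metric $r^{-2}g$ satisfies (S), by (4) and the Euclidean isoperimetric inequality. In the coordinates $u$ centred at $o$ we have $|\nabla^2u|\le C$. So (7) gives $|\Delta G|\le C(1+|\mathrm{Ric}|)$.

Thus $u/r$ is a $\delta$-chart for $r^{-2}g$, with $\delta=Cr^2+Cr^{2-n}\int_{B(o,10Lr)}|\mathrm{Ric}|\,dV$. Apply Lemma 1 and Proposition 2. ∎

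## 5. From isoperimetry to Sobolev inequalities, and back

For $p>1$, put
$$p'=\frac p{p-1},\qquad\sigma=\frac{n-p}{p-1},\qquad\text{so that}\qquad\frac1\sigma-\frac1p=\frac{p^2-n}{p(n-p)}.$$

**Proposition 5.** *Assume $(P_s)$. Then $(I_p^\alpha)$ holds, with $B=B(n,p,s,A)$, in each of the following cases:*

* *(i) $\alpha=s\le p$;*
* *(ii) $p>1$, $s<\sigma<p$ and $\frac1\alpha=\frac1s-\frac1\sigma+\frac1p$;*
* *(iii) $p>1$, $s>\sigma$ and $\alpha=p$.*

We symmetrize as in [MNQ, MQ]. We then use the dual Sobolev inequality with a remainder term of Brezis–Lieb type [BL].

*Proof.* By density, we may take $f$ to be the compactly supported positive part of a Morse function. Normalize $\|f\|_q=1$ and put $\mu=\|f\|_p$.

If $p=1$, put $\mathcal N=\int_0^\infty V(\{f>t\})^{1/q}\,dt\ge\|f\|_q$. The coarea formula, $(P_s)$ and Hölder's inequality give
$$\mathcal N\le K\|\nabla f\|_1+C\mathcal N^{1-s}\mu^s.$$
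If $\mathcal N\le K\|\nabla f\|_1$ we are done. Otherwise, dividing by $\mathcal N^{1-s}$ gives $(I_1^s)$.

Now let $p>1$ and put $\mathcal E=1-K\|\nabla f\|_p$. It suffices to prove $\mathcal E\le C\mu^\alpha$ when $\mathcal E>0$ and $\mu$ is small. Choose $r_0$ with $Ar_0^s\le\frac12$. Then $(P_s)$ forces $V(M)>\omega r_0^n$.

*Symmetrization.* Let $v(r)$ be the radial profile of the Schwarz rearrangement of $f$. On $(0,r_0]$ it is continuous, nonincreasing, and $C^1$ outside a finite set. Put $S(r)=n\omega r^{n-1}$.

When $v(r)>0$, the set $E_r=\{f>v(r)\}$ has volume $\omega r^n$, and we put $w(r)=P(E_r)/S(r)$. When $v(r)=0$, put $w(r)=1$. Then $w(r)\ge1-Ar^s$. The coarea formula and Hölder's inequality on level sets give
$$\int_0^{r_0}w^p|v'|^pS\,dr\le\|\nabla f\|_p^p. \tag{21}$$

*The basic inequality.* Define
$$m(r)=\int_0^rv^{q-1}S,\qquad Y(r)=r\,m^{p'}S^{1-p'}=c\,m^{p'}r^{-\sigma},\qquad a(r)=r^{n/q}v(r).$$
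For a bounded, compactly supported $\psi\ge0$, apply Hölder's inequality and the Euclidean Sobolev inequality to the radial function $\int_r^\infty\psi$. This gives $\int m\psi\,dr\le K(\int\psi^pS\,dr)^{1/p}$. By duality, $\int_0^\infty Y\,dr/r\le K^{p'}$. Since $r^\sigma Y$ is nondecreasing, we conclude that
$$\int_0^RY\frac{dr}r\le K^{p'}-\frac{Y(R)}\sigma\qquad\text{for all }R>0. \tag{22}$$
In particular $Y\le C$.

For $R\le r_0$, put
$$Z(R)=\int_0^R(w^{-p'}-1)Y\frac{dr}r,\qquad\text{so that}\qquad Z(R)\le C\int_0^Rr^sY\frac{dr}r.$$
Integration by parts gives
$$1=\int_0^Rm|v'|\,dr+m(R)v(R)+n\omega\int_R^\infty a^q\frac{dr}r.$$
By Young's inequality, (21) and (22), the first term on the right is at most
$$\frac{(1-\mathcal E)^p}p+\frac{K^{-p'}}{p'}\int_0^Rw^{-p'}Y\frac{dr}r\le1-\frac{\mathcal E}p+\frac{K^{-p'}}{p'}\Big(Z(R)-\frac{Y(R)}\sigma\Big).$$
The second term is a constant times $Y(R)^{1/p'}a(R)$. Monotonicity of $v$ gives $a(r)\le C\min(1,\mu/r)$. Another use of Young's inequality yields
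$$\mathcal E+Y(R)\le C\big(Z(R)_++b(R)\big),\qquad b(R):=a(R)^p+\int_R^\infty a^p\frac{dr}r\le C\Big(\frac\mu R\Big)^p. \tag{23}$$

*Case (i).* Multiply (23) by $R^{s-1}$ and integrate over $(0,R_0)$. With $\mathcal Y=\int_0^{R_0}r^sY\,dr/r<\infty$, we get
$$s^{-1}R_0^s\,\mathcal E+\mathcal Y\le CR_0^s\,\mathcal Y+C\int_0^\infty r^sa^p\frac{dr}r.$$
Fix $R_0\le r_0$ with $CR_0^s\le1$. Split the last integral at $r=\mu$, and use $a\le C$ and $\int_0^\infty r^pa^p\,dr/r=\mu^p/(n\omega)$. Since $s\le p$, that integral is at most $C\mu^s$.

*Case (ii).* For $r\le R$ we have $Y(r)\le\min\big(C,\,Y(R)(R/r)^\sigma\big)$. Since $s<\sigma$, this gives $Z(R)\le CR^sY(R)^{s/\sigma}$. By (23) and Young's inequality,
$$\mathcal E\le CR^\gamma+C(\mu/R)^p,\qquad\frac1\gamma=\frac1s-\frac1\sigma.$$
The choice $R=\mu^{p/(p+\gamma)}$ gives $\mathcal E\le C\mu^\alpha$.

*Case (iii).* Here there is $C_1$, independent of $f$, such that
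$$\int_t^R(w^{-p'}-1)\,r^{-\sigma-1}\,dr\le C_1\qquad\text{for all }0<t<R\le r_0. \tag{24}$$
Integrating (24) against the positive measure $d(t^\sigma Y(t))$ gives $Z(R)\le C_1R^\sigma Y(R)$. For a small fixed $R$, (23) now gives $\mathcal E\le C\mu^p$. ∎

The last argument shows that $(P_s)$ and (24) together imply $(I_p^p)$ for any $s>0$. We will use this for $s=\sigma=1$.

**Proposition 6.** *Suppose that $\mathrm{Ric}\ge-\kappa$, that $(I_p^\alpha)$ holds, and that the number $s$ in (2) is at most $2$. If $p^2<n$, or if $p^2>n$ and $\alpha<p$, then $(V_s)$ holds. If $p^2=n$, then $(V_{s'})$ holds for every $s'<s$.*

*Proof.* For $p=1$, apply $(I_1^\alpha)$ to approximations of characteristic functions. This gives $(P_\alpha)$, and (1) gives $(V_\alpha)$.

Let $p>1$, and suppose first that $p^2\ne n$. The hypotheses then give $s<\sigma$. Fix $x$ and a small $\rho$, and suppose that
$$\theta:=1-\frac{V(B(x,\rho))}{\omega\rho^n}>0.$$

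Define $r(t)$ by $V(B(x,t))=\omega r(t)^n$. The Sobolev inequality gives a uniform lower bound on the volumes of unit balls [H2, Lemma 2.2]. So by Bishop–Gromov, $r(t)\ge ct$ for $t\le1$.

Bishop–Gromov also says that $r/r_\kappa$ is nonincreasing, where $r_\kappa$ is the same function in the model space. Hence $r'\le(1+Ct^2)\,r/r_\kappa$. Here $r/r_\kappa\le1$ always, and $r/r_\kappa\le1-\theta/n$ for $t\ge\rho$. Thus $\mathbf r=r(d(x,\cdot))$ satisfies
$$|\nabla\mathbf r|\le(1+C\mathbf r^2)\Big(1-\frac\theta n\mathbf 1_{\{\mathbf r\ge\rho\}}\Big)\quad\text{on }B(x,1).$$
Its sublevel sets $\{\mathbf r<t\}$ have volume $\omega t^n$ for $t\le c$.

Let $U(t)=c'(1+t^{p'})^{-(n-p)/p}$ be the Aubin–Talenti function, normalized on $\mathbb R^n$ by $\|U\|_q=K\|\nabla U\|_p=1$. At infinity, $U\asymp t^{-\sigma}$ and $|U'|^p\asymp t^{-n-\sigma}$. Moreover $U^{q-1}\in L^1(\mathbb R^n)$. Put
$$U_\rho=\rho^{-n/q}U(\cdot/\rho),\qquad R=\rho^{1-s/\sigma},\qquad f=\big(U_\rho(\mathbf r)-U_\rho(R)\big)_+.$$
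For small $\rho$ we have $R\ge2\rho$, and $f$ is supported in $B(x,1)$. Then
$$\|f\|_q^q\ge1-qU_\rho(R)\int_{\mathbb R^n}U_\rho^{q-1}\ge1-C(\rho/R)^\sigma=1-C\rho^s.$$
Using $s\le2$ and $s<\sigma$,
$$K^p\|\nabla f\|_p^p\le1-c\theta+C\int_{\mathbb R^n}|y|^s|\nabla U_\rho|^p\,dy\le1-c\theta+C\rho^s.$$

Finally, $\|f\|_p\le\rho\|U\|_{L^p(D_{R/\rho})}$. This is at most $C\rho$ if $\sigma>p$, and at most $C\rho(R/\rho)^{1-\sigma/p}$ if $\sigma<p$. In both cases (2) gives $\|f\|_p^\alpha\le C\rho^s$. Substituting in $(I_p^\alpha)$, we get $\theta\le C\rho^s$.

If $p^2=n$, run the same argument with $s'$ in place of $s$. Note that $s'<\alpha\le p=\sigma$, and that $\|f\|_p^\alpha\le C\rho^\alpha|\log\rho|\le C\rho^{s'}$. ∎

## 6. Proofs of Theorems B and C

**Proof of Theorem B.** Parts 1 and 2 follow from Theorem A, Proposition 5(i) and (ii), and Proposition 6.

In part 3, (b) implies (a) by part 1.

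Assume (a). Proposition 6 gives $\vartheta(r)\to0$. For $n\ge4$, $(I_2^2)$ also bounds the scalar curvature from above [H2, Proposition 5.1]. Together with the lower Ricci bound, this bounds $\mathrm{Ric}$. So (c) holds.

Assume (c). Anderson's theorem [An, Theorem 3.2 and Remark 3.3] says that bounded Ricci curvature, with almost Euclidean volumes for all small balls, gives a uniform $C^{1,\beta}$ harmonic radius. So (4) holds. Corollary 4 gives $(P_2)$, and (1) gives (b). ∎

**Proof of Theorem C, parts 1 and 2.** Theorem D and Corollary 4 give $(P_1)$, and they give $(P_2)$ if $\mathrm{Ric}$ is bounded. Since $(P_s)$ implies $(P_{s'})$ for $s'<s$, Proposition 5 proves part 1. It also proves part 2, except when $p=(n+1)/2$.

In the remaining case $\sigma=1$, and it suffices to verify (24) for a small fixed $r_0$. We may assume $v>0$ on $(0,R)$, since $w=1$ where $v=0$.

Call $r$ *round* if $w(r)\le1+\eta$. For a round $r$, let $o_r$ be the point given by Corollary 4 for $E_r$. Suppose $r'<r\le4r'$ are both round. Then $E_{r'}\subset E_r$. By (19), each of the balls $B(o_r,2Lr)$ and $B(o_{r'},2Lr')$ contains at least three quarters of $E_{r'}$. Hence
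$$d(o_r,o_{r'})\le4Lr. \tag{25}$$

Consider the finitely many intervals $(2^{-j-1}R,2^{-j}R)$ that meet $(t,R)$. Call such an interval *good* if it contains a round radius, and *bad* otherwise.

Take a maximal run of consecutive good intervals. Let $x$ be the point $o_r$ for one round radius $r$ in its last interval. Summing (25) along the run gives $d(o_r,x)\le16Lr$ for every round $r$ in the run. Radii that are not round contribute negatively to (24). So by (20), Fubini's theorem and (3), the contribution of the run is at most
$$C\int_0^{r_0}\Big(1+r^{-n}\int_{B(x,26Lr)}|\mathrm{Ric}|\,dV\Big)dr\le C_2.$$
The constant $C_2$ is unchanged when $r_0$ is decreased.

Two consecutive runs are separated by a bad interval contained in $(t,R)$. On it $w>1+\eta$, so it contributes at most $-c/r_0$. Choose $r_0$ with $c/r_0\ge C_2$. The total is then at most $C_2$, which proves (24). ∎

**Proof of Theorem C, part 3.** Let $\zeta$ be a cutoff supported in $D_2$ and equal to $1$ on $D_1$. Let $\rho_j=2^{-j}$ and $x_j=(10j,0,\dots,0)$. For a small fixed $\epsilon>0$, define on $\mathbb R^n$
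$$g=e^{2\phi}dy^2,\qquad\phi(y)=-\frac\epsilon2\sum_{j\ge1}\rho_j\,\zeta(y-x_j)\log\big(\rho_j^2+|y-x_j|^2\big).$$
Then $|\phi|+|\partial\phi|\le C\epsilon$, so $g$ is complete. It is flat outside the balls $x_j+D_2$. On these balls, with $t=|y-x_j|$,
$$|\mathrm{Rm}|\le\frac{C\epsilon\rho_j}{\rho_j^2+t^2}. \tag{26}$$

For $t\le1$, the radial and tangential sectional curvatures are $-e^{-2\phi}(\phi''+\phi'/t)$ and $-e^{-2\phi}(2\phi'/t+\phi'^2)$. Both are at least
$$2\epsilon\, e^{-2\phi}\rho_j^3\,(\rho_j^2+t^2)^{-2}>0.$$
With (26), this shows that the curvature is bounded below. It also shows that the curvature is at least $c\epsilon/\rho_j$ on $B(x_j,\rho_j)$. Bishop's inequality gives $\vartheta(\rho_j)\ge c\epsilon\rho_j$. So $(V_s)$ fails for every $s>1$.

The Christoffel symbols are $O(\epsilon)$. So along a unit-speed geodesic $\gamma$ of length at most $1$, the coordinate velocity stays within $C\epsilon$ of a fixed unit vector. Such a geodesic is not a loop, and (26) gives $\int_\gamma|\mathrm{Rm}|\le C\epsilon$. Its index form, on fields $X$ vanishing at the ends, is therefore at least $(1-C\epsilon)\int|X'|^2$. So $\gamma$ has no conjugate points, and Klingenberg's lemma gives $\operatorname{inj}(M)\ge\frac12$.

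Suppose that $(I_p^\alpha)$ holds with $\alpha_*<\alpha\le p$. Then $1<p<(n+1)/2$, and $\alpha_*$ corresponds to $s=1$ in (2). After lowering $\alpha$, we may assume $\alpha<p$ and $1<s\le2$. Proposition 6 then gives $(V_{s'})$ for some $s'>1$, a contradiction. ∎
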